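\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\fpca}{\textsc{Fair-PCA}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Two-Criteria Dimensionality Reduction by Bisection,\\ with Applications to Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal Component Analysis (PCA) picks the $d$-dimensional subspace that is best for a data set as a whole. When the data come from several groups, one may instead maximize a concave function of the variances that the groups retain. The main result of Tantipongpipat, Samadi, Singh, Morgenstern and Vempala is that this non-convex problem can be solved exactly in polynomial time for two groups. Their proof solves a semi-definite relaxation, bounds the rank of its extreme points, and rounds iteratively.

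We give a proof that needs none of these steps. We bisect on the weight in an ordinary weighted PCA, and then on the angle of a rotation between the last two subspaces. The analysis consists of one lemma about the rotation and an inequality with two cases. It covers every objective in the original theorem, assumes no eigenvalue gap, and reaches accuracy $\epsilon$ in time $O(n^3\log(d/\epsilon))$. We close with a short proof of the accompanying rank bounds for more than two groups.
\end{abstract}

\section{Introduction}

A data set in $\R^n$ is often replaced by its projection onto a few dimensions before it is analyzed. PCA chooses the projection with the largest total variance, and it takes a single eigenvalue decomposition. A large total can conceal a group of data points that is represented poorly. This led Samadi et al.~\cite{samadi} and Tantipongpipat et al.~\cite{tssmv} to give each group its own objective and to ask for one projection that balances them.

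\paragraph{Multi-criteria dimensionality reduction.}
Fix integers $1\le d\le n$. We represent a subspace by its $n\times n$ orthogonal projection. Let $\PP_d$ be the set of such projections of rank $d$, and let
\[
\Omega_d=\{X \text{ symmetric}: 0\preceq X\preceq I,\ \tr(X)=d\}\supseteq\PP_d
\]
be its semi-definite relaxation. Given matrices $B_1,\ldots,B_k$, constants $\alpha_1,\ldots,\alpha_k$ and a concave function $g:\R^k\to\R$, the problem is
\[
\max_{P\in\PP_d} h(P),\qquad\text{where}\quad h(X)=g\big(\an{B_1,X}+\alpha_1,\ldots,\an{B_k,X}+\alpha_k\big).
\]
In \fpca{}, $B_i$ is the covariance matrix of group $i$, $\alpha_i=0$, and $g=\min$.

\paragraph{Jumps of weighted PCA.}
For two groups it is natural to run PCA on $B_1+tB_2$ and tune the weight $t$. This alone can fail. Take $B_1=\diag(1,0)$, $B_2=\diag(0,1)$ and $d=1$. For every $t\ne1$, PCA returns a coordinate axis and leaves one group with variance $0$. The \fpca{} optimum is $1/2$, and it lies halfway through the jump from one axis to the other.

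\begin{quest}
Is it always enough to tune the weight and then rotate through the jump?
\end{quest}

\paragraph{Summary of contributions.}
\begin{enumerate}
\item We show that it is. This gives a self-contained proof of the two-criteria theorem of~\cite{tssmv} with no convex solver, no rank bound and no rounding.
\item We deduce the statement of~\cite{tssmv} on extreme points of the two-group \fpca{} relaxation.
\item For completeness, we derive their rank bounds for $k$ criteria from one short procedure. This part is a shorter arrangement of the known dimension count, and the first two parts do not use it.
\end{enumerate}

\subsection{Summary of technical results}

We use the conventions of~\cite{tssmv}. The function $g$ is $G$-Lipschitz, and an oracle returns its value and a supergradient. Errors are measured in units of $GL$, where $L=(\sum_i\|B_i\|_F^2)^{1/2}$. Since optima may be irrational, solving a problem in polynomial time means reaching error $\epsilon GL$ in time polynomial in $n$, $k$ and $\log(1/\epsilon)$. Arithmetic is over the reals, and an eigenvalue or singular value decomposition costs $O(n^3)$.

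The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $k=2$, and let $g$ be concave and nondecreasing in at least one argument. For $0<\epsilon\le 1/2$, one can find $P\in\PP_d$ with
\[
h(P)\ \ge\ \max_{X\in\Omega_d}h(X)-\epsilon GL
\]
using $O(\log(d/\epsilon))$ oracle calls and $O(n^3\log(d/\epsilon))$ time. In particular, $\max_{\PP_d}h=\max_{\Omega_d}h$.
\end{theorem}

For comparison, the bounds given in~\cite{tssmv} are $O(n^{6.5})$ time for the \fpca{} relaxation and $\tilde O(n^2)$ oracle calls for general $g$. Taking $g=\min$ in Theorem~\ref{thm:main} solves two-group \fpca{}. The theorem also yields the structural form of that result.

\begin{theorem}\label{thm:fair}
Every extreme point $(X,z)$ of the feasible set of
\[
\max z\quad\text{subject to}\quad \an{B_1,X}\ge z,\quad \an{B_2,X}\ge z,\quad \tr(X)\le d,\quad 0\preceq X\preceq I,
\]
and in particular every optimal one, has $\rank(X)\le d$.
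\end{theorem}

With more criteria the relaxation is no longer exact, and extra dimensions are allowed. Put
\[
s(m)=\Big\lfloor\sqrt{2m+\tfrac94}-\tfrac32\Big\rfloor .
\]
This is the largest integer $s$ with $(s+1)(s+2)/2\le m+1$.

\begin{theorem}\label{thm:rank}
Let $K$ be the set of symmetric $X$ with $0\preceq X\preceq I$ and $\tr(X)\le d$ that satisfy $m$ constraints $\an{A_i,X}\lhd_i b_i$, where $\lhd_i\in\{\le,\ge,=\}$. Every extreme point of $K$ has rank at most $d+s(m)$. Given $X\in K$ and a matrix $C$, an extreme point $X^*$ with $\an{C,X^*}\le\an{C,X}$ can be found in polynomial time. The same holds with $\tr(X)=d$ in place of $\tr(X)\le d$.
\end{theorem}

\begin{theorem}\label{thm:k}
Let $g$ be concave and nondecreasing in at least one of its $k$ arguments. In polynomial time one can find $X\in\Omega_d$ with $h(X)\ge\max_{\PP_d}h-\epsilon GL$ and
\[
\rank(X)\le d+s(k-1)=d+\Big\lfloor\sqrt{2k+\tfrac14}-\tfrac32\Big\rfloor .
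\]
If $g$ is only concave, the same holds with $\rank(X)\le d+s(k)$.
\end{theorem}

The last bound is written as $d+1$ in~\cite{tssmv}. The proof there gives $d+s(k)$, which is the version we prove. It equals $d+1$ for $k=2,3,4$, and it is never more than one above the bound for monotone $g$.

\subsection{Techniques}

\paragraph{Bisecting on the weight.}
A supergradient of $g$ at a projection $Q$ says how the objective would like to trade one criterion for the other. If $Q$ is a PCA solution for exactly that rate of exchange, then $Q$ is optimal by concavity. So we raise the weight when the objective asks for a higher rate, and lower it otherwise. For \fpca{} this means favoring the group that is worse off. We end with two almost equal weights whose PCA solutions may still be far apart.

\paragraph{Rotating through the jump.}
We turn one solution into the other through their principal angles. The weighted variance is monotone along this rotation, so every intermediate subspace is almost a PCA solution too. A second bisection finds two neighboring subspaces, one asking for a higher rate and one for a lower rate. The first is essentially as good as any competitor with a smaller second criterion, and the other is essentially as good as any competitor with a larger one. Every matrix the algorithm visits is a projection of rank $d$, so nothing has to be rounded.

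\subsection{Organization}
Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:two} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:fair} derives Theorem~\ref{thm:fair}, and Section~\ref{sec:k} proves Theorems~\ref{thm:rank} and~\ref{thm:k}.

\subsection{Related work}\label{sec:related}

\paragraph{Optimization.}
Apart from the running time in Theorem~\ref{thm:main}, the four theorems above are due to Tantipongpipat et al.~\cite{tssmv}. They solve the relaxation, set up a second semi-definite program, and reduce the rank of its solution step by step. Their rank bound extends the dimension count of Barvinok~\cite{barvinok} and Pataki~\cite{pataki}, which we also use in Section~\ref{sec:k}. Li and Xie~\cite{lixie1,lixie2} recover and generalize these bounds by studying the faces of the relaxation.

That connectedness of Lagrangian maximizers leads to exact relaxations is a familiar idea from the theory of numerical ranges. Chandrasekaran et al.~\cite{cdrs} develop it in general, and Ramachandran, Shu and Wang~\cite{rsw} prove and exploit the convexity of planar images of the rotation group. The tools in our Lemma~\ref{lem:rotate} are also classical. Part (a) is Fan's maximum principle~\cite{fan}. The path in part (b) is the geodesic given by principal vectors~\cite{bg}, along which the PCA objective has been studied by Alimisis and Vandereycken~\cite{av}. We prove both parts.

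\paragraph{Fairness in machine learning.}
Samadi et al.~\cite{samadi} solved the two-group min-max loss problem with one extra dimension. Searching over a single weight is not new. Binary search appears in~\cite{tssmv} as a way to solve the dual of the two-group max-min problem, and weighted covariance matrices are tuned in~\cite{pd} and, one component at a time, in~\cite{mcm}.

The closest work is that of Shen, Davis, Lu and Bai~\cite{shen}, who reduce the two-group min-max loss problem to a univariate eigenvalue optimization. Their proof invokes the convexity of the joint numerical range~\cite{at} and a minimax theorem, and treats $n=2$ separately. Xu, Yang and Wood~\cite{xyw} show that a regularized form of fair PCA is a weighted PCA when there is an eigenvalue gap, and note that an arbitrary leading eigenspace can fail otherwise. What we add is a direct argument that two bisections suffice for all the objectives in Theorem~\ref{thm:main}. Exactness of the relaxation comes out of this argument and is not an input to it.

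\section{Exact solution for two criteria}\label{sec:two}

In this section we prove Theorem~\ref{thm:main}. Only the symmetric part of $B_i$ affects $h$, so we take $B_1$ and $B_2$ to be symmetric. We write $\|\cdot\|$ for the operator norm. A \emph{PCA projection} of a symmetric matrix $H$ is the projection onto the span of its top $d$ eigenvectors, with ties broken arbitrarily.

\begin{lemma}\label{lem:rotate}
Let $P$ be a PCA projection of $H$.
\begin{enumerate}
\item[(a)] $\an{H,X}\le\an{H,P}$ for all $X\in\Omega_d$.
\item[(b)] For any $P'\in\PP_d$, one singular value decomposition gives a path $Q:[0,1]\to\PP_d$ from $P$ to $P'$ along which $\an{H,Q(a)}$ is nonincreasing. For every symmetric $B$, the function $a\mapsto\an{B,Q(a)}$ is $\pi d\|B\|$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $H$.

(a) In the eigenbasis, $\an{H,P-X}=\sum_i(\lambda_i-\lambda_d)(P_{ii}-X_{ii})$ because the traces agree. Each term is nonnegative because $0\le X_{ii}\le1$.

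(b) Let $U$ and $V$ have as columns orthonormal bases $p_j$ and $q_j$ of the ranges of $P$ and $P'$. By a singular value decomposition of $U^TV$, we may choose them so that $U^TV=\diag(\cos\phi_j)$ with $\phi_j\in[0,\pi/2]$. Then $q_j=\cos(\phi_j)p_j+\sin(\phi_j)r_j$ for a unit vector $r_j\in\ker P$ (take $r_j=0$ if $\phi_j=0$). The spaces $\operatorname{span}(p_j,q_j)$ are mutually orthogonal, so the vectors
\[
q_j(a)=\cos(a\phi_j)\,p_j+\sin(a\phi_j)\,r_j,\qquad j=1,\ldots,d,
\]
are orthonormal. Let $Q(a)$ project onto their span. Since $H$ preserves the range of $P$, we have $r_j^THp_j=0$, and so
\[
\an{H,Q(a)}=\an{H,P}-\sum_j\sin^2(a\phi_j)\,\big(p_j^THp_j-r_j^THr_j\big).
\]
This is nonincreasing, because $p_j^THp_j\ge\lambda_d\ge r_j^THr_j$ whenever $\phi_j\neq0$. Finally, each $q_j(a)$ moves at speed $\phi_j\le\pi/2$, so $q_j(a)^TBq_j(a)$ changes at rate at most $\pi\|B\|$.
\end{proof}

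We now normalize the problem. Say $g$ is nondecreasing in its first argument, and assume $GL>0$, since otherwise $h$ is constant. Replace $B_i$ by $B_i/(2dL)$, replace $g(y)$ by $g(2dLy+\alpha)/(2dLG)$, and set $\alpha=0$. This divides $h$ by $2dLG$, so the permitted error becomes $7\delta$, where $\delta=\epsilon/(14d)$. Now $g$ is $1$-Lipschitz and $\|B_i\|\le1/(2d)$, whence
\[
|\an{B_i,X-Y}|\le1\qquad\text{for all }X,Y\in\Omega_d .
\]

Let $H_t=B_1+tB_2$, and let $P_t$ be a PCA projection of $H_t$. At a projection $Q$, the oracle returns a supergradient $(u_1,u_2)$ of $g$, which satisfies $0\le u_1\le1$ and $|u_2|\le1$. The weight that $Q$ asks for is
\[
\sigma(Q)=\frac{u_2}{u_1+\delta}\in[-1/\delta,\,1/\delta].
\]

\begin{algorithm}[h]
\caption{Two bisections}\label{alg:two}
\begin{algorithmic}[1]
\State Start from $[t,t']=[-1/\delta,1/\delta]$. While $t'-t>\delta$, let $r$ be the midpoint, and set $t\gets r$ if $\sigma(P_r)\ge r$ and $t'\gets r$ otherwise.
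\State Let $Q(\cdot)$ be the path from $P_t$ to $P_{t'}$ given by Lemma~\ref{lem:rotate} with $H=H_t$.
\State Start from $[a,b]=[0,1]$. While $b-a>\delta^2/2$, let $c$ be the midpoint, and set $a\gets c$ if $\sigma(Q(c))\ge t$ and $b\gets c$ otherwise.
\State Return whichever of $Q(a)$ and $Q(b)$ has the larger value of $h$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each bisection in Algorithm~\ref{alg:two} takes $O(\log(1/\delta))$ steps, each with one oracle call and $O(n^3)$ work. The first maintains $\sigma(P_t)\ge t$ and $\sigma(P_{t'})\le t'$. The second therefore maintains $\sigma(Q(a))\ge t$ and $\sigma(Q(b))\le t'$. At the end, the Lipschitz bound in Lemma~\ref{lem:rotate} gives $|\an{B_2,Q(a)-Q(b)}|\le\delta^2$.

Fix $X\in\Omega_d$. For any $Q$ on the path, parts (b) and (a) of the lemma give
\[
\an{H_t,X-Q}\ \le\ \an{H_t,X-P_{t'}}\ \le\ \an{H_{t'},X-P_{t'}}+\delta\ \le\ \delta ,
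\]
and hence
\begin{equation}\label{eq:key}
\an{H_{\sigma(Q)},X-Q}\ \le\ \delta+(\sigma(Q)-t)\,\an{B_2,X-Q}.
\end{equation}
We choose $Q$ so that the product on the right is small.
\begin{itemize}
\item If $\an{B_2,X}\le\an{B_2,Q(a)}$, take $Q=Q(a)$. The first factor is nonnegative and the second is nonpositive, so the product is at most $0$.
\item Otherwise take $Q=Q(b)$. The first factor lies in $[-2/\delta,\delta]$ and the second in $[-\delta^2,1]$, so the product is at most $2\delta$.
\end{itemize}
In both cases the left side of~\eqref{eq:key} is at most $3\delta$. With $(u_1,u_2)$ the supergradient at this $Q$, concavity gives
\[
h(X)-h(Q)\le\an{u_1B_1+u_2B_2,X-Q}=(u_1+\delta)\an{H_{\sigma(Q)},X-Q}-\delta\an{B_1,X-Q}\le7\delta ,
\]
since $0<u_1+\delta\le2$. The output is at least as good as $Q$, which proves the guarantee. Letting $\epsilon\to0$ and using the compactness of $\PP_d$ gives $\max_{\PP_d}h=\max_{\Omega_d}h$.
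\end{proof}

\section{Application to \fpca{}}\label{sec:fair}

Theorem~\ref{thm:main} holds for all pairs of matrices, and this is enough to identify the extreme points of the relaxation.

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Let $B=B_1-B_2$, and suppose first that $\tr(X)=d$. For any symmetric $C$, apply Theorem~\ref{thm:main} to the matrices $C,B$ and the function
\[
g(y_1,y_2)=\min\big\{y_1-\an{C,X},\ -|y_2-\an{B,X}|\big\}.
\]
The objective is $0$ at $X$, so some $P\in\PP_d$ has $\an{B,P}=\an{B,X}$ and $\an{C,P}\ge\an{C,X}$. Thus no hyperplane strictly separates $X$ from the compact set $\{P\in\PP_d:\an{B,P}=\an{B,X}\}$, and $X$ is a convex combination of its members.

For general $\tr(X)\le d$, apply this in dimension $n+d$ to $X\oplus(1-\tr(X)/d)I_d$ and $B\oplus0$, and keep the upper left $n\times n$ blocks. This writes $X$ as a convex combination of matrices $X_j$ with $0\preceq X_j\preceq I$, $\rank(X_j)\le d$ and $\an{B,X_j}=\an{B,X}$. The points $(X_j,\,z+\an{B_1,X_j-X})$ are feasible and average to $(X,z)$. Since $(X,z)$ is extreme, $X$ is one of the $X_j$.
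\end{proof}

\section{Low-rank solutions for more criteria}\label{sec:k}

Here we keep the dimension count of~\cite{barvinok,pataki,tssmv}. We run it inside a procedure that sets aside one eigenvector or one constraint at a time, which gives the algorithm and the rank bound together.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Treat the trace as constraint number $0$, with $A_0=I$. We maintain $X\in K$, a set $T$ of constraints that are tight at $X$, and a subspace $V$ such that $V^\perp$ is spanned by eigenvectors of $X$ with eigenvalue $0$ or $1$. Initially $V=\R^n$ and $T$ is the set of equality constraints. A \emph{direction} is a nonzero symmetric $\Delta$ that vanishes on $V^\perp$ and has $\an{A_i,\Delta}=0$ for all $i\in T$.

While a direction exists, choose one with $\an{C,\Delta}\le0$. Move $X$ to $X+\tau\Delta$ for the least $\tau\ge0$ at which a vector $v\in V$ is an eigenvector with eigenvalue $0$ or $1$, or a constraint outside $T$ is tight. Such a $\tau$ exists because $K$ is bounded. Replace $V$ by $V\cap v^\perp$ in the first case, and add the constraint to $T$ in the second. There are at most $n+m+1$ rounds.

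Each round takes polynomial time. The direction solves a linear system, and the times at which constraints become tight are ratios. If $Y=X|_V$ has no eigenvalue $0$ or $1$, it first acquires one at time $1/\mu$, where $\mu$ is the largest of the eigenvalues of $-Y^{-1/2}\Delta Y^{-1/2}$ and $(I-Y)^{-1/2}\Delta(I-Y)^{-1/2}$ on $V$.

The final $X$ is extreme. Indeed, let $X\pm\Delta\in K$. Then $\an{A_i,\Delta}=0$ for $i\in T$. Also $X\pm\Delta\succeq0$ forces $\Delta$ to vanish on $\ker X$, and $I-X\mp\Delta\succeq0$ forces it to vanish on $\ker(I-X)$. No direction remains, so $\Delta=0$.

For the same reason $\binom{\dim V+1}{2}\le|T|\le m+1$, that is, $\dim V\le s(m)+1$. If $X$ has $d$ eigenvalues equal to $1$, its rank is $d$ by the trace constraint. Otherwise $\rank(X)\le d-1+\dim V\le d+s(m)$.

Finally, a step with $\tau>0$ starts from a point with $X\pm\eta\Delta\in K$ for small $\eta>0$. So an extreme point never moves, and the rank bound applies to it.
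\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
The ellipsoid method finds $\bar X\in\Omega_d$ with $h(\bar X)\ge\max_{\Omega_d}h-\epsilon GL$ in time polynomial in $n$, $k$ and $\log(1/\epsilon)$ \cite{bn}. Say $g$ is nondecreasing in its first argument. Apply Theorem~\ref{thm:rank} to $\bar X$, with $C=-B_1$, $\tr(X)=d$, and the $k-1$ constraints $\an{B_i,X}=\an{B_i,\bar X}$ for $i\ge2$. The value of $h$ does not decrease, and the rank becomes at most $d+s(k-1)$. If $g$ is only concave, impose the constraint for $i=1$ as well.
\end{proof}

\end{document}
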